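\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSPACE}{\ensuremath{\mathbf{PSPACE}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathbf{EXPSPACE}}}
\newcommand{\rd}[1]{[#1]}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Reachability in Hyperbolic Systems with Rounding:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a rational matrix $M$ act repeatedly on a vector whose entries are rounded
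to a grid after every step. Baier et al.\ showed in 2020 that deciding whether
the resulting orbit visits a given point is \PSPACE-complete, provided that $M$
has no eigenvalue of modulus one and the rounding has bounded effect. We give a
short, self-contained proof of this theorem. Membership follows from the
Cayley--Hamilton theorem and the triangle inequality, with no normal form and no
computation with algebraic numbers. Hardness follows from one identity that
multiplies two bits by rounding. The same reduction works for every rounding
function, and the matrix it produces satisfies $M^2=0$.
\end{abstract}

\section{Introduction}

A square rational matrix $M$ and a vector $x$ define a \emph{linear dynamical
system}, with orbit $x,Mx,M^2x,\dots$. Kannan and Lipton~\cite{KL86} showed how
to decide in polynomial time whether this orbit contains a given point. A
program that stores a fixed number of fractional digits follows a different
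orbit, since it has to round after each multiplication. Baier et
al.~\cite{Baier20} introduced the corresponding decision problem.

\begin{problem}[Rounded Point-to-Point Reachability, or Rounded P2P]
The input consists of $M\in\Q^{d\times d}$, vectors $x,y\in\Q^d$ and a rational
granularity $g>0$. With $\rd{\cdot}$ denoting a fixed rule for rounding to
multiples of $g$, put
\[
  x^{(0)}=\rd{x},\qquad x^{(t+1)}=\rd{Mx^{(t)}}.
\]
Decide whether $x^{(t)}=\rd{y}$ for some $t\ge0$.
\end{problem}

Their main theorem states that this problem is \PSPACE-complete for hyperbolic
matrices and real rounding functions with bounded effect. We prove it again as
Theorem~\ref{thm:main}.

\paragraph{Main contributions.}
Both halves of the proof become simpler.
\begin{enumerate}
\item \emph{Membership.} The proof in~\cite{Baier20} computes a Jordan normal
form over the algebraic numbers and transports the rounding function to the new
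basis. It then bounds the coordinates of each block by induction, treating
expanding and contracting blocks separately. We bound the whole path from
$\rd{x}$ to $\rd{y}$ at once, in the original coordinates, by an inequality that
makes no distinction between expansion and contraction.

\item \emph{Hardness.} The proof in~\cite{Baier20} writes a program for
quantified Boolean formulas in an intermediate language, compiles it into gates,
schedules the gates with a block-cyclic matrix, and perturbs that matrix to make
it hyperbolic. We write the matrix down as a product of three explicit linear
maps. One rounded step performs one step of a Turing machine, and the matrix is
hyperbolic because its square is zero.

\item \emph{Arbitrary rounding.} Gates are given in~\cite{Baier20} for floor,
ceiling and minimal error rounding. Our reduction covers every rounding function
with bounded effect by a single argument.
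\end{enumerate}
We use only elementary linear algebra and the definition of \PSPACE. The further
results of~\cite{Baier20}, on complex matrices in Jordan normal form with
complex rounding functions, are not treated here.

\subsection*{Related work}

The closest work is~\cite{Baier20}, which contains the only earlier proof of the
theorem that we know of. We keep two of its ideas: deciding reachability by
simulation in an exponentially large region, and obtaining logical operations by
rounding sums of bits. For floating-point rounding, point-to-point reachability
is undecidable~\cite{LOPS23}. The recent \PSPACE-completeness results of
Blanc~\cite{Blanc26} and Bournez~\cite{Bournez26} concern other models, namely
robust real dynamics and polynomial dynamics.

That hyperbolicity controls approximate orbits is the classical principle of
shadowing~\cite{Palmer00}. Lemma~\ref{lem:shift} is an explicit estimate of this
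kind. The idea of handling one characteristic root at a time, and the product
$\prod_j\bigl|1-|\lambda_j|\bigr|$ that results, come from the Hyers--Ulam
stability theory of linear recurrences~\cite{Popa05,BPX10}.
Lemma~\ref{lem:gap} is a standard Liouville-type argument.

Lin, Tegmark and Rolnick~\cite{LTR17} approximate a product by four evaluations
of a smooth nonlinear function. Lemma~\ref{lem:gate} is an exact counterpart for
bits. Rounding error has been used as the only source of nonlinearity in
floating-point computations by Foerster~\cite{Foerster17} and
Murphy~\cite{Murphy23}. Our encoding of configurations is the familiar one from
Cook's theorem~\cite{Cook71}, and writing transitions as sums of products is
customary for second-order recurrent networks (see, e.g.,~\cite{MOKG23}).

\section{Rounding functions}

A \emph{real rounding function} is a map $\rd{\cdot}\colon\R\to\Z$. At
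granularity $g$ it sends $a$ to $g\rd{a/g}$, and it acts on vectors entry by
entry. Dividing $x$ and $y$ by $g$ leaves $M$ and the answer unchanged, so from
now on $g=1$.

\begin{definition}
A real rounding function has \emph{bounded effect} if there is an integer
$\Delta$ with $|\rd{a}-a|\le\Delta$ for all $a$.
\end{definition}

As in~\cite{Baier20}, the rounding function is fixed and computable in
polynomial time on rational arguments. It need not be monotone or fix the
integers.

We write $\norm{\cdot}$ for the maximum norm on $\C^d$ and for the induced
matrix norm, which is the largest absolute row sum. The symbol $\otimes$ denotes
the Kronecker product. In particular, $z\otimes z$ is the vector of all products
$z_\alpha z_\beta$.

\section{Hyperbolic systems}

\begin{definition}
A square matrix is \emph{hyperbolic} if none of its complex eigenvalues lies on
the unit circle.
\end{definition}

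\begin{theorem}\label{thm:main}
For every real rounding function with bounded effect, Rounded P2P for hyperbolic
rational matrices is \PSPACE-complete. It is \PSPACE-hard already for matrices
with $M^2=0$.
\end{theorem}

\subsection{Membership in \texorpdfstring{\PSPACE}{PSPACE}}

We show that an orbit which reaches its target stays in a box of exponential
size until it does so. Let $M\in\Q^{d\times d}$ be hyperbolic, with eigenvalues
$\lambda_1,\dots,\lambda_d$ listed with multiplicity. Put
\[
  m=\max\{1,\lceil\norm{M}\rceil\},\qquad
  \delta=\prod_{j=1}^d\bigl|1-|\lambda_j|\bigr|>0,
\]
and note that $|\lambda_j|\le m$ for all $j$.

Consider bounded sequences $u=(u_t)_{t\in\Z}$ in $\C^d$, with norm
$\norm{u}=\sup_t\norm{u_t}$. The matrix $M$ acts on them term by term, and it
commutes with the shift $S$ given by $(Su)_t=u_{t+1}$. The sequence $(S-M)u$ has
terms $u_{t+1}-Mu_t$, so it measures how far $u$ is from being an exact orbit.

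\begin{lemma}\label{lem:shift}
Every bounded sequence $u$ satisfies
$\delta\norm{u}\le d(2m)^{d-1}\norm{(S-M)u}$.
\end{lemma}

\begin{proof}
The shift preserves norms, so the triangle inequality gives
$\norm{(S-\lambda)v}\ge\bigl|1-|\lambda|\bigr|\,\norm{v}$ for all $\lambda\in\C$
and all bounded $v$. Applying this to each factor of the characteristic
polynomial $\chi(X)=\prod_j(X-\lambda_j)$ yields
\[
  \norm{\chi(S)u}\ge\delta\norm{u}.
\]
On the other hand, $\chi(M)=0$ by the Cayley--Hamilton theorem. Replacing $S$ by
$M$ in one factor at a time gives the telescoping sum
\[
  \chi(S)=\chi(S)-\chi(M)
  =\sum_{k=1}^d\Bigl(\prod_{j<k}(M-\lambda_j)\Bigr)
               \Bigl(\prod_{j>k}(S-\lambda_j)\Bigr)(S-M).
\]
Each $M-\lambda_j$ and each $S-\lambda_j$ has operator norm at most $2m$. Hence
$\norm{\chi(S)u}\le d(2m)^{d-1}\norm{(S-M)u}$.
\end{proof}

Next we check that $\delta$ is at worst exponentially small. Let $c\ge1$ be the
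product of the denominators of the entries of $M$, and put $K=2c^2m^2$.

\begin{lemma}\label{lem:gap}
$\delta\ge K^{-d^2}$.
\end{lemma}

\begin{proof}
Since $M=\overline{M}$, the integer matrix $c^2(M\otimes M-I)$ has the $d^2$
eigenvalues $\mu_{ij}=c^2(\lambda_i\overline{\lambda_j}-1)$, each of modulus at
most $K$. Up to sign, the product of the nonzero ones is the lowest nonzero
coefficient of its characteristic polynomial, and so has modulus at least $1$.
By hyperbolicity this product includes every $\mu_{jj}$, and
\[
  |\mu_{jj}|=c^2\bigl(1+|\lambda_j|\bigr)\bigl|1-|\lambda_j|\bigr|
  \le K\bigl|1-|\lambda_j|\bigr|.
\]
There are at most $d^2-d$ other factors, so $1\le K^d\delta\cdot K^{d^2-d}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The integers
\[
  E=\max\bigl\{\Delta,\ \norm{\rd{x}},\ m\norm{\rd{y}}\bigr\},\qquad
  R=d(2m)^{d-1}K^{d^2}E
\]
have polynomially many bits and are computable in polynomial time.

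Suppose that the orbit first reaches $\rd{y}$ at time $n$. Let $u_t=x^{(t)}$ for
$0\le t\le n$, and let $u_t=0$ for all other $t\in\Z$. Then $u_{t+1}-Mu_t$ is
$\rd{x}$ for $t=-1$, a rounding error for $0\le t<n$, the vector $-M\rd{y}$ for
$t=n$, and zero otherwise. Thus $\norm{(S-M)u}\le E$, and Lemmas~\ref{lem:shift}
and~\ref{lem:gap} give $\norm{u}\le R$. The points $x^{(0)},\dots,x^{(n)}$
therefore lie in $\{-R,\dots,R\}^d$. They are distinct, because the dynamics is
deterministic and $n$ is minimal. Hence $n<(2R+1)^d$.

The algorithm simulates the orbit, keeping only the current point and a binary
step counter. It accepts on meeting $\rd{y}$. It rejects if the norm of the
point exceeds $R$ or the counter reaches $(2R+1)^d$. This is correct by the
previous paragraph, and it uses polynomial space.
\end{proof}

\begin{remark}[Rounding vectors]
This argument does not need the rounding to act entry by entry. It applies to
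any polynomial-time rounding $\Q^d\to\Z^d$ with $\norm{\rd{v}-v}\le\Delta$, even
when $\Delta$ is given in binary as part of the input.
\end{remark}

\subsection{\texorpdfstring{\PSPACE}{PSPACE}-hardness}

One step of a Turing machine is a quadratic function of the bits describing its
configuration. So all we need from the rounding function is the product of two
bits.

\begin{lemma}\label{lem:gate}
There are rationals $p$, $h$ and $\kappa\ne0$, depending only on the rounding
function, such that for all $\xi,\eta\in\{0,1\}$,
\[
  \rd{p+h\xi+h\eta}-\rd{p+h\xi}-\rd{p+h\eta}+\rd{p}=\kappa\,\xi\eta.
\]
\end{lemma}

\begin{proof}
Having bounded effect, the rounding function is not constant on $\Q$. Choose
$p,h\in\Q$ so that the integer $\rd{p+2h}-\rd{p}$ is positive and as small as
possible, and put $\kappa=\rd{p+2h}-2\rd{p+h}+\rd{p}$. If $\kappa$ were zero,
then $\rd{p+h}-\rd{p}$ would be half of that integer, contradicting minimality.
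The identity reads $0=0$ if $\xi=0$ or $\eta=0$, and it is the definition of
$\kappa$ if $\xi=\eta=1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a language in \PSPACE\ and a deterministic one-tape machine deciding it,
with state set $Q$ and tape alphabet $\Gamma$. On input $w$ the machine uses
only the cells $1,\dots,s$, where $s$ is a polynomial in $|w|$. We adopt two
usual conventions. The machine erases its tape and returns to cell $1$ before
accepting, so that there is just one accepting configuration. Once it has
halted, it repeats its configuration forever.

\medskip\noindent\textbf{Step 1: the machine as a quadratic map.}
Encode a configuration as a vector $z$ of $N=s(|Q|+|\Gamma|)$ bits. The bit
$H_{i,q}$ is $1$ when the head is on cell $i$ in state $q$, and the bit
$T_{i,a}$ is $1$ when cell $i$ holds the symbol $a$. The linear form
$\ell(z)=\sum_{i,q}H_{i,q}$ equals $1$ on every configuration. The next
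configuration has the bits
\begin{align*}
  H'_{j,r}&=\sum_{(i,q,a)\to(j,r)}H_{i,q}T_{i,a},\\
  T'_{j,b}&=\sum_{(q,a)\text{ writes }b}H_{j,q}T_{j,a}
            \;+\;\sum_{i\ne j}\sum_{q}H_{i,q}T_{j,b}.
\end{align*}
Here $(i,q,a)\to(j,r)$ means that reading $a$ on cell $i$ in state $q$ sends the
machine to cell $j$ in state $r$. The two terms of $T'_{j,b}$ cover the cases in
which the head is on cell $j$ and elsewhere. These formulas define a matrix $C$
such that the run $z^{(0)},z^{(1)},\dots$ on $w$ satisfies
\begin{equation}\label{eq:step}
  z^{(t+1)}=C\bigl(z^{(t)}\otimes z^{(t)}\bigr).
\end{equation}

\medskip\noindent\textbf{Step 2: the instance.}
Number the entries of $z$ as $z_1,\dots,z_N$, and read $z_0$ as $0$. With
$p,h,\kappa$ from Lemma~\ref{lem:gate}, define linear maps
$A\colon\Q^N\to\Q^{(N+1)^2}$ and $B\colon\Q^{(N+1)^2}\to\Q^{N^2}$ by
\begin{align*}
  (Az)_{\alpha,\beta}&=p\,\ell(z)+hz_\alpha+hz_\beta
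    &&(0\le\alpha,\beta\le N),\\
  (Bv)_{\alpha,\beta}&=\bigl(v_{\alpha,\beta}-v_{\alpha,0}-v_{0,\beta}
    +v_{0,0}\bigr)/\kappa
    &&(1\le\alpha,\beta\le N).
\end{align*}
Substituting the first formula into the second makes all terms cancel. If we
round in between, Lemma~\ref{lem:gate} applies instead. That is,
\begin{equation}\label{eq:key}
  BA=0,\qquad\text{whereas}\qquad
  B\rd{Az}=z\otimes z\quad\text{for every configuration }z.
\end{equation}
Let $z^*$ be the accepting configuration, and take
\[
  M=ACB,\qquad x=Az^{(0)},\qquad y=Az^*.
\]
This instance can be written down in time polynomial in $|w|$. Since
$M^2=AC(BA)CB=0$, all eigenvalues of $M$ are zero, and $M$ is hyperbolic.

\medskip\noindent\textbf{Step 3: correctness.}
By \eqref{eq:key} and \eqref{eq:step},
\[
  M\rd{Az^{(t)}}=AC\bigl(z^{(t)}\otimes z^{(t)}\bigr)=Az^{(t+1)}.
\]
By induction, the rounded orbit is $x^{(t)}=\rd{Az^{(t)}}$. A configuration $z$
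can be recovered from $\rd{Az}$, because
$(B\rd{Az})_{\alpha,\alpha}=z_\alpha^2=z_\alpha$. Hence $x^{(t)}=\rd{y}$ if and
only if $z^{(t)}=z^*$. The orbit thus reaches its target exactly when the
machine accepts $w$.
\end{proof}

\begin{remark}[The usual rounding functions]
If $\rd{0}=0$ and $\rd{1}=1$, one can take $p=0$ and $h=1/2$ in
Lemma~\ref{lem:gate}, since $\kappa=1-2\rd{1/2}$ is then odd. This covers floor,
ceiling, truncation, expansion, and minimal error rounding with any rule for
ties.
\end{remark}

\begin{remark}[Where the computation takes place]
Without rounding, every orbit of $M$ is zero after two steps. Indeed $MA=0$, so
$M\rd{Az}=M(\rd{Az}-Az)$: the next state is computed from the previous rounding
error alone.
\end{remark}

\section{Discussion of open problems}

The upper bound uses hyperbolicity only through $\delta>0$. For an eigenvalue
$\lambda$ of modulus one, $S-\lambda$ is not bounded below, and a bound on the
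size of the rounding errors no longer confines the orbit. Baier et
al.~\cite{Baier20} obtain \EXPSPACE\ algorithms in this situation for matrices
in Jordan normal form under particular polar and Argand rounding functions. They
leave open even the case of a plane rotation with minimal error rounding, and
the present argument does not address it.

The lower bound, like the original one, needs unbounded dimension: our instance
has dimension $(N+1)^2$. Neither reduction determines the complexity of Rounded
P2P for hyperbolic matrices of a fixed dimension.

\end{document}
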